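\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}

\begin{document}

\title{A Short Proof of the Equilibrium Theorem for Spectrum Markets with Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two primaries compete to sell a channel, and each can pay to learn whether the other's channel is available. Ghosh, Sarkar and Berry showed that this game has a unique Nash equilibrium (NE), found it explicitly, and showed that its payoff does not depend on the cost of the information. We give a short, self-contained proof of this theorem. The decision to buy information is determined by the price a primary posts when its competitor is present, so the game has only one strategic variable. A single inequality then yields the payoff and both price distributions, with no separate treatment of jumps, gaps or combinations of decisions. The same argument covers estimation errors, unequal costs and unequal availabilities, and gives uniqueness among all strategy profiles in each case.
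\end{abstract}

\section{Introduction}

\begin{table}[h]
\caption{Frequently used Notations}
\centering
\begin{tabular}{|l|l|}
\hline
Notation & Significance\\ \hline
$V=v-c$ & Largest markup (price minus transaction cost) that the buyer accepts.\\ \hline
$q_i$, $s_i$ & Availability probability and information cost of primary $i$.\\ \hline
$p_i$ & Probability that primary $i$ buys the information.\\ \hline
$X_i$ & Markup of primary $i$ when both channels are available.\\ \hline
$W_j(x)$ & Probability that the markup $x$ wins against $X_j$.\\ \hline
\end{tabular}
\end{table}

A license holder (a primary) with an idle channel would charge the monopoly price if it knew that its competitor had nothing to sell. Ghosh, Sarkar and Berry \cite{GSB} studied a market in which this competitor's channel state information (C-CSI) can be bought covertly. Their main theorem \cite[Theorems 3 and 4]{GSB} identifies the unique NE when the primaries are identical and the C-CSI is exact.

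The difficulty is that a strategy consists of an acquisition probability and three price distributions. The proof in \cite{GSB} excludes jumps and gaps, orders the supports, and examines in turn the ways in which two primaries can always, sometimes or never acquire the C-CSI. It takes eight auxiliary theorems, a pricing result from earlier work, and a separate check that the candidate is an NE.

{\em Basic Model}: We prove the full theorem, including uniqueness among asymmetric profiles, from two short lemmas (Section~\ref{sec:basic}). Lemma~\ref{lem:reduce} removes the acquisition decision. Lemma~\ref{lem:key} observes that the absence of profitable deviations bounds each price distribution from one side. The two winning probabilities sum to one, and this forces both bounds to be exact.

{\em Impact of the Estimation Error}: Lemma~\ref{lem:key} applies unchanged to noisy C-CSI (Section~\ref{sec:error}). We recover \cite[Theorems 5 and 6]{GSB}. Uniqueness is asserted there only among symmetric profiles, and we remove that restriction.

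{\em Impact of Unequal Costs and Availabilities}: One formula covers the six regimes of \cite[Theorems 7--12]{GSB}, and it allows both asymmetries at once (Section~\ref{sec:unequal}). We do not treat the extensions in \cite{GSB} to more primaries or more channel states. The proof of the main theorem does not use Sections~\ref{sec:error} and~\ref{sec:unequal}.

{\em Related Literature}: The model and its equilibria are due to \cite{GSB}; see also the shorter version \cite{GSB2}. We know of no earlier proof other than theirs. Without C-CSI the game is the classical one with captive buyers or an uncertain rival \cite{Varian,Narasimhan,JR}. Chen, Narasimhan and Zhang \cite{CNZ} study a close relative in which firms identify their captive buyers imperfectly.

The conclusion of Lemma~\ref{lem:key} is the familiar form of equilibrium in two-player all-pay contests \cite{BKV,Siegel}, usually obtained by analyzing atoms and gaps. We do not claim it as new, and its first step is the standard argument for a common lowest price. Our proof of the remainder adapts two known ideas. One is to compare an equilibrium with a candidate by exploiting a hidden constant-sum structure; see \cite{MV} for the general notion and \cite{Pavlov,DJ} for all-pay auctions. The other is to read deviation constraints as stochastic dominance, as in \cite{FLN}. What we add is the reduction to one variable and the combination of these ideas in inequality~\eqref{eq:chain}. None of the cited results is used in the proofs.

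\section{System Model}

\subsection{Basic Model}
There are two primaries and one buyer. We write $i$ for either primary and $j$ for the other. The channels are available independently, each with probability (w.p.) $q\in(0,1)$. A primary with an available channel chooses $Y$ (pay $s>0$ and learn whether the other channel is available) or $N$ (pay nothing and learn nothing). It then posts a price. Neither primary sees the other's decision or price. The buyer takes the cheapest available channel priced at most $v$, and breaks ties by a fair coin.

\subsection{Generalization of the Model}
In Section~\ref{sec:error}, the estimate obtained under $Y$ is correct w.p.\ $a\in(1/2,1)$ in either state, and the errors of the two primaries are independent. (This $a$ is the $q_s$ of \cite{GSB}.) In Section~\ref{sec:unequal}, the estimate is exact, but primary $i$ has its own $q_i\in(0,1)$ and $s_i>0$.

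\subsection{Payoff and Strategy of a Primary}
A sale costs the seller $c<v$. We work with the {\em markup} $x=\text{price}-c$, which may be any real number, and put $V=v-c$. The payoff is the markup if the channel is sold and $0$ otherwise, less $s$ under $Y$. Expected payoffs are conditioned on the primary's own channel being available.

A {\em plan} is either $(N,x)$ or $(Y,x_1,x_0)$. Here $x_1$ is posted if the other channel is reported available, and $x_0$ is posted otherwise. A {\em strategy} is a probability distribution over plans. As in \cite{GSB}, we identify two strategies if they have the same probability of $Y$ and the same distribution for each of $x,x_1,x_0$ that is used with positive probability.

\begin{definition}
The {\em contested markup} $X_i$ is the markup posted by primary $i$ given that both channels are available. We write
\[
W_j(x)=\Pr(X_j>x)+\tfrac12\Pr(X_j=x).
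\]
\end{definition}
The variables $X_1$ and $X_2$ are independent. A markup $x\le V$ sells w.p.\ $W_j(x)$ when primary $j$ is available.

\subsection{Solution Concept}
A pair of strategies is an NE if neither primary gains by deviating. Equivalently, the plan of each primary is almost surely (a.s.) a best plan against the other's strategy.

\section{Results of the Basic Model}\label{sec:basic}

\subsection{Main Result}
We first name the thresholds and distribution functions that occur. Let
\[
T=q(1-q)V,\qquad \theta=V-\frac{s}{1-q},\qquad
\phi(x)=\frac1q\Big(1-\frac{(1-q)V}{x}\Big)\ \text{ on }[(1-q)V,V].
\]
For $s<T$, let $p=(T-s)/(T-qs)$ and
\[
\psi_1(x)=\frac1p\Big(1-\frac{s}{qx}\Big)\ \text{ on }[s/q,\theta],\qquad
\psi_2(x)=\frac{\phi(x)-p}{1-p}\ \text{ on }[\theta,V].
\]

\begin{theorem}[{\cite[Theorems 3 and 4]{GSB}}]\label{thm:main}
The basic model has exactly one NE, and in it each primary has expected payoff $(1-q)V$.
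\begin{itemize}
\item If $s\ge T$, each primary selects $N$ and draws its markup from $\phi$.
\item If $s<T$, each primary selects $Y$ w.p.\ $p$. Under $Y$ it draws its markup from $\psi_1$ if the other channel is available, and posts $V$ otherwise. Under $N$ it draws its markup from $\psi_2$.
\end{itemize}
\end{theorem}

{\em Discussion}: For $s<T$ we have $\theta=(1-q)V/(1-qp)$ and $s/q=(1-p)\theta$. Thus $s/q+c$ and $\theta+c$ are the end-points $\tilde p_1$ and $\tilde p_2$ of \cite{GSB}. No primary selects $Y$ w.p.\ $1$, so \cite[Theorems 1 and 2]{GSB} also follow.

\subsection{When does a primary select $Y$?}
A primary with contested markup $x$ fares the same under $Y$ and $N$ when its competitor is present. The only use of the C-CSI is to raise $x$ to $V$ when the competitor is absent. The primary therefore either pays $s$ or forgoes $(1-q)(V-x)$. Put
\[
k(x)=\min\{s,\ (1-q)(V-x)\}.
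\]

\begin{lem}\label{lem:reduce}
Fix any strategy of primary $j$. Among the plans of primary $i$ with contested markup $x\in(0,V]$, the largest expected payoff is
\begin{equation}\label{eq:reduced}
(1-q)V+qxW_j(x)-k(x).
\end{equation}
It is attained only by $(Y,x,V)$ if $x<\theta$, and only by $(N,x)$ if $x>\theta$. Plans with contested markup outside $(0,V]$ earn less than $(1-q)V$, while $(N,V)$ earns at least $(1-q)V$.
\end{lem}

\begin{proof}
Let $x\in(0,V]$. The plan $(N,x)$ earns $qxW_j(x)+(1-q)x$. In $(Y,x,x_0)$ the unique best choice is $x_0=V$, and the plan then earns $qxW_j(x)+(1-q)V-s$. Comparing the two payoffs gives \eqref{eq:reduced} and the threshold $\theta$. A markup outside $(0,V]$ earns at most $0$, so with such an $x$ the two plans earn at most $0$ and $(1-q)V-s$.
\end{proof}

In an NE, therefore, $X_i\in(0,V]$ a.s.\ and the payoff of primary $i$ is $(1-q)V+e_i$ for some $e_i\ge0$. Define
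\begin{equation}\label{eq:r}
r_i(x)=\frac{e_i+k(x)}{qx},\qquad 0<x\le V.
\end{equation}
No markup earns more than the equilibrium payoff, and $X_i$ earns exactly that payoff. By \eqref{eq:reduced}, this says that for $i=1,2$,
\begin{equation}\label{eq:star}
W_j(x)\le r_i(x)\ \text{ for all }x\in(0,V],\qquad W_j(X_i)=r_i(X_i)\ \text{ a.s.}
\end{equation}
Conversely, suppose that $X_1,X_2\in(0,V]$ satisfy \eqref{eq:star} for some $e_1,e_2\ge0$. Completing each $X_i$ to a plan as in Lemma~\ref{lem:reduce} then gives an NE with payoffs $(1-q)V+e_i$.

\subsection{Which price distributions can occur?}

\begin{lem}\label{lem:key}
Let $r_1,r_2:(0,V]\to[0,\infty)$ be continuous and strictly decreasing, with $r_i(0+)=\infty$. Let $X_1,X_2$ be independent with values in $(0,V]$. Then \eqref{eq:star} holds for $i=1,2$ if and only if
\begin{enumerate}
\item[(A)] $r_1(\ell)=r_2(\ell)=1$ for some $\ell\in(0,V]$;
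\item[(B)] $r_1(V)\,r_2(V)=0$;
\item[(C)] $\Pr(X_j\ge x)=\min\{1,r_i(x)\}$ for all $x\in(0,V]$ and $i=1,2$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume \eqref{eq:star}. Since $r_i(X_i)=W_j(X_i)\le1$ a.s., there is a unique $\ell_i$ with $r_i(\ell_i)=1$, and $X_i\ge\ell_i$ a.s. Every $x\in(0,\ell_j)$ has $1=W_j(x)\le r_i(x)$, so $\ell_j\le\ell_i$. By symmetry, (A) holds.

Let $Z_1,Z_2\in[\ell,V]$ be independent with $\Pr(Z_j\ge x)=r_i(x)$ on $[\ell,V]$. The only possible atom of $Z_j$ is at $V$, and its mass is $r_i(V)$. For $\ell\le x<V$,
\[
\Pr(X_j>x)\le W_j(x)\le r_i(x)=\Pr(Z_j>x).
\]
So each $X_j$ is stochastically at most $Z_j$. Exactly one primary wins a contested sale, and the $r_i$ are decreasing. Hence
\begin{equation}\label{eq:chain}
\begin{aligned}
1&=\E\,W_2(X_1)+\E\,W_1(X_2)=\E\,r_1(X_1)+\E\,r_2(X_2)\\
 &\ge \E\,r_1(Z_1)+\E\,r_2(Z_2)=\Pr(Z_2\ge Z_1)+\Pr(Z_1\ge Z_2)=1+r_1(V)\,r_2(V).
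\end{aligned}
\end{equation}
This gives (B), and also $\E\,r_i(X_i)=\E\,r_i(Z_i)$ for each $i$. Couple $X_i$ and $Z_i$ by their quantiles, so that $X_i\le Z_i$. Since $r_i$ is strictly decreasing, the equality of the means forces $X_i=Z_i$ a.s. This is (C).

Conversely, assume (A)--(C). Then $X_i\ge\ell$ a.s., and $W_j(x)\le\Pr(X_j\ge x)\le r_i(x)$ with equality throughout on $[\ell,V)$. If $X_i$ has an atom at $V$, then $r_j(V)>0$, so (B) gives $r_i(V)=0=W_j(V)$. Thus \eqref{eq:star} holds.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The function $k$ is continuous, non-increasing and positive on $[0,V)$, and $k(V)=0$. So Lemma~\ref{lem:key} applies to the functions \eqref{eq:r}. In any NE, (A) gives $e_1=e_2$ and (B) gives $e_1e_2=0$. Both payoffs are therefore $(1-q)V$, and (C) becomes
\begin{equation}\label{eq:law}
\Pr(X_i\ge x)=\min\Big\{1,\ \frac{s}{qx},\ \frac{(1-q)(V-x)}{qx}\Big\},\qquad 0<x\le V.
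\end{equation}
This law has no atoms, so by Lemma~\ref{lem:reduce} it determines the whole strategy. Conversely, $e_1=e_2=0$ and \eqref{eq:law} satisfy (A)--(C), so this profile is an NE.

It remains to read off the formulas. The second entry in \eqref{eq:law} is smaller than the third exactly when $x<\theta$, and
\[
\theta-\frac sq=\frac{T-s}{q(1-q)}.
\]
If $s\ge T$, the minimum is $1$ for $x\le\theta$. Then $Y$ is never selected and \eqref{eq:law} is the law $\phi$. If $s<T$, then $Y$ is selected w.p.\ $\Pr(X_i<\theta)=1-s/(q\theta)=p$. Conditioning \eqref{eq:law} on $X_i<\theta$ and on $X_i>\theta$ gives $\psi_1$ and $\psi_2$. \qed

\section{Impact of Error in the Estimation}\label{sec:error}

\subsection{Main Result}
A primary now prices in one of three {\em statuses} $t\in\{1,N,0\}$: its estimate says ``available'', it has no estimate, or its estimate says ``unavailable''. The odds that the competitor is absent are, respectively,
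\[
\lambda_1=\frac{1-a}{a}\,\lambda_N\ <\ \lambda_N=\frac{1-q}{q}\ <\ \lambda_0=\frac{a}{1-a}\,\lambda_N.
\]
Put $\kappa=(1-q)(2a-1)$ and $T_a=q\kappa V$. For $p\in[0,1]$, define $M_0,\beta,M_N,\alpha,M_1$ successively by
\begin{equation}\label{eq:M}
M_0=\lambda_0V,\qquad
\frac{M_0}{\beta}-\lambda_0=\frac{M_N}{\beta}-\lambda_N=p(1-a),\qquad
\frac{M_N}{\alpha}-\lambda_N=\frac{M_1}{\alpha}-\lambda_1=1-pa.
\end{equation}
Then
\[
D(p):=\kappa(\beta-\alpha)=\kappa\cdot\frac{\lambda_0V}{\lambda_0+p(1-a)}\cdot\frac{1-p}{\lambda_N+1-pa}.
\]
Both fractions decrease strictly in $p$, so $D$ falls continuously and strictly from $T_a$ to $0$. Take $p=0$ if $s\ge T_a$, and otherwise let $p\in(0,1)$ solve $D(p)=s$. For this $p$, let $r(x)=\min_t\,(M_t/x-\lambda_t)$, and let $X\in(0,V]$ satisfy $\Pr(X\ge x)=\min\{1,r(x)\}$.

\begin{theorem}\label{thm:error}
The model with estimation error has exactly one NE. Each primary selects $Y$ w.p.\ $p$ and has expected payoff $qM_N$. Its markups in the statuses $1$, $N$ and $0$ are distributed as $X$ conditioned on $X<\alpha$, on $\alpha\le X\le\beta$, and on $X>\beta$, respectively. (Only status $N$ occurs if $p=0$.)
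\end{theorem}

{\em Discussion}: For $p=0$ the law of $X$ is $\phi$. For $p>0$, the numbers $\alpha+c$, $\beta+c$ and $qM_N+c$ are the $L_N$, $L_0$ and $\tilde p_2$ of \cite[Theorem 6]{GSB}. The payoff is
\[
qM_N=q\lambda_0V\,\frac{\lambda_N+p(1-a)}{\lambda_0+p(1-a)}.
\]
It equals $(1-q)V$ at $p=0$ and increases strictly with $p$. So for $s<T_a$ it exceeds the payoff in the basic model, and it rises as $s$ falls.

\subsection{Proof of Theorem~\ref{thm:error}}

{\em Step i (best responses)}: Fix a strategy of primary $j$. For $x\in(0,V]$, put $R_t(x)=x(W_j(x)+\lambda_t)$. The plan $(N,x)$ earns $qR_N(x)$, and the plan $(Y,x_1,x_0)$ earns
\[
qaR_1(x_1)+q(1-a)R_0(x_0)-s.
\]
Since $R_t(V)>0$, no best plan uses a markup outside $(0,V]$. Define $M^i_t=\sup R_t$ and
\[
r_i(x)=\min_t\Big(\frac{M^i_t}{x}-\lambda_t\Big),\qquad
\alpha_i=\frac{M^i_N-M^i_1}{\lambda_N-\lambda_1},\qquad
\beta_i=\frac{M^i_0-M^i_N}{\lambda_0-\lambda_N}.
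\]
We have $qa(\lambda_N-\lambda_1)=q(1-a)(\lambda_0-\lambda_N)=\kappa$. The best payoff under $Y$ minus the best payoff under $N$ is therefore
\begin{equation}\label{eq:gain}
\kappa(\beta_i-\alpha_i)-s.
\end{equation}

{\em Step ii (applying Lemma~\ref{lem:key})}: Consider an NE. By definition $W_j\le r_i$. A markup used in status $t$ maximizes $R_t$ a.s., so it attains this bound and $t$ attains the minimum in $r_i$. Thus \eqref{eq:star} holds, and (A)--(C) follow. In particular $\ell<V$, and each $X_i$ has support $[\ell,V]$ with no atom below $V$.

As $W_j=1$ on $(0,\ell]$, the suprema may be taken over $[\ell,V]$. The map $\lambda\mapsto\sup_x x(W_j(x)+\lambda)$ is then convex with slopes in $[\ell,V]$, which gives $\ell\le\alpha_i\le\beta_i\le V$. Within $[\ell,V]$, the minimum in $r_i$ is attained by $t=1,N,0$ exactly on
\begin{equation}\label{eq:intervals}
[\ell,\alpha_i],\qquad[\alpha_i,\beta_i],\qquad[\beta_i,V],
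\end{equation}
respectively. The markups used in the three statuses lie in these intervals. When both channels are available, the statuses have probabilities $p_ia$, $1-p_i$ and $p_i(1-a)$.

{\em Step iii (symmetry)}: If $p_i=1$, then $\beta_i>\alpha_i$ by \eqref{eq:gain} and $X_i$ avoids $(\alpha_i,\beta_i)$, contrary to full support. So $p_i<1$, and hence $\beta_i-\alpha_i\le s/\kappa$. If this inequality is strict, then $p_i=0$, and full support gives $[\alpha_i,\beta_i]=[\ell,V]$. Thus $\beta_i-\alpha_i=\min\{s/\kappa,V-\ell\}$ for both primaries.

Suppose that $\alpha_1<\alpha_2$, so that also $\beta_1<\beta_2$. The function $xr_i(x)$ equals $\ell$ at $x=\ell$ and has slopes $-\lambda_1>-\lambda_N>-\lambda_0$ on the intervals \eqref{eq:intervals}. Hence $r_1\le r_2$ on $[\ell,V]$. By (C),
\begin{align*}
p_1a&\le\Pr(X_1\le\alpha_1)=1-r_2(\alpha_1)<1-r_1(\alpha_2)=\Pr(X_2<\alpha_2)\le p_2a,\\
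p_1(1-a)&\ge\Pr(X_1>\beta_1)=r_2(\beta_1)>r_1(\beta_2)=\Pr(X_2\ge\beta_2)\ge p_2(1-a).
\end{align*}
These two lines contradict each other. The case $\alpha_2<\alpha_1$ is the same. So $\alpha_1=\alpha_2$, $\beta_1=\beta_2$ and $r_1=r_2$.

{\em Step iv (uniqueness)}: Now (B) gives $r_i(V)=0$, so $X_i$ has no atoms. Its status is then a.s.\ determined by the interval that contains it. Therefore $r_i(\alpha_i)=1-p_ia$ and $r_i(\beta_i)=p_i(1-a)$, and $p_1=p_2$. These two equalities and $r_i(V)=0$ are exactly \eqref{eq:M}. By \eqref{eq:gain}, $D(p_i)\le s$, with equality if $p_i>0$. Hence $p_i=p$, and the profile is the stated one.

{\em Step v (existence)}: For the stated profile, $\alpha<\beta\le V$. By \eqref{eq:M}, $r$ changes branch at $\alpha$ and $\beta$, and $r(V)=0$. The three conditioning events thus have probabilities $pa$, $1-p$ and $p(1-a)$. So each contested markup has the law of $X$, and $W_j=\min\{1,r\}$. It follows that $R_t\le M_t$, with equality on the corresponding non-empty interval among $[\ell,\alpha]$, $[\alpha,\beta]$, $[\beta,V]$, where $r(\ell)=1$. Every markup used is therefore optimal for its status. Finally, \eqref{eq:gain} equals $D(p)-s$, which is zero if $p>0$ and at most zero if $p=0$. \qed

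\section{Unequal Costs and Channel Availability Probabilities}\label{sec:unequal}

\subsection{Main Result}
The C-CSI is exact again. Put
\begin{gather*}
\theta_i=V-\frac{s_i}{1-q_j},\qquad k_i(x)=\min\{s_i,(1-q_j)(V-x)\},\qquad m_i=\min\Big\{\frac{s_i}{q_j},(1-q_j)V\Big\},\\
\ell=\max\{m_1,m_2\},\qquad e_i=q_j\ell-k_i(\ell),\qquad r_i(x)=\frac{e_i+k_i(x)}{q_jx}.
\end{gather*}

\begin{theorem}\label{thm:unequal}
For all $q_1,q_2\in(0,1)$ and $s_1,s_2>0$ there is exactly one NE. Primary $i$ draws $X_i\in(0,V]$ with $\Pr(X_i\ge x)=\min\{1,r_j(x)\}$. It plays $(Y,X_i,V)$ if $X_i<\theta_i$, and $(N,X_i)$ otherwise. Its expected payoff is
\[
u_i=(1-q_j)V+e_i=\max\{\ell,\ (1-q_j)V+q_j\ell-s_i\}.
\]
\end{theorem}

{\em Discussion}: Primary $i$ selects $Y$ w.p.\ $p_i=1-r_j(\theta_i)$ if $\theta_i>\ell$, and never otherwise. Substitution gives the cases treated in \cite{GSB}.
\begin{itemize}
\item Let $q_1=q_2=q$ and $s_1<s_2$. Then $p_i=(T-s_i)/(T-qs_i)$ for $s_i<T$, and $p_i=0$ otherwise. The payoffs are $u_2=(1-q)V$ and $u_1=u_2+\min\{s_2,T\}-\min\{s_1,T\}$. These are \cite[Theorems 7--9]{GSB}.\footnote{The payoff printed in Theorem 7 of \cite{GSB} has an extra factor $q$.}
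\item Let $s_1=s_2=s$ and $q_1>q_2$. Put $T_1=q_2(1-q_2)V$ and $T_2=q_2(1-q_1)V/(1-q_1+q_2)$. Then $u_1=(1-q_2)V$. The payoff $u_2$ is $\min\{s,T_1\}/q_2$ for $s\ge T_2$, and $(1-q_1)V+s(q_1-q_2)/q_2$ for $s<T_2$. Also $p_1=(1-u_2/\theta_1)/q_1$ for $s<T_1$, and $p_2=1-s/(q_2\theta_2)$ for $s<T_2$; otherwise they vanish. These are \cite[Theorems 10--12]{GSB}.
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:unequal}}
Lemma~\ref{lem:reduce} concerns the best response of one primary, so it holds with $q_j$ and $s_i$ in place of $q$ and $s$. As before, an NE corresponds to a solution of \eqref{eq:star} with $r_i(x)=(e_i+k_i(x))/(q_jx)$, where $e_1,e_2\ge0$ are for the moment unknown.

Condition (A) says that $e_i=q_j\ell-k_i(\ell)$ for a common $\ell$. The right side increases strictly in $\ell$ and vanishes at $m_i$. Condition (B) says that $\min\{e_1,e_2\}=0$. So (A) and (B) hold exactly when $\ell=\max\{m_1,m_2\}$ and the $e_i$ are as stated. Condition (C) gives the law of $X_i$. This law has no atom at $\theta_i<V$, so Lemma~\ref{lem:reduce} determines the plan a.s. Lemma~\ref{lem:key} is an equivalence, so this proves both existence and uniqueness. \qed

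\end{document}
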